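\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\Bu}{\mathsf{Buchi}}
\newcommand{\coBu}{\mathsf{coBuchi}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\BH}{\ensuremath{\mathsf{BH}_2}}
\newcommand{\PiP}{\ensuremath{\Pi_2\mathsf{P}}}
\newcommand{\PS}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\PG}{\ensuremath{\mathsf{PG}}}

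\title{The Complexity of Universal Pareto-Rational Verification\\ for Parity Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal Pareto-rational verification problem asks whether every strategy allowed by a nondeterministic Moore machine is correct against an environment that only produces Pareto-optimal behaviors. For parity objectives, Bruy\`ere, Raskin, and Tamines placed it in \PS{} and proved it \NP-hard and \coNP-hard. We show that it is \PS-complete as soon as the environment has three objectives. It is \BH-complete with two objectives, and equivalent to solving parity games with one. With arbitrarily many objectives, four priorities suffice for \PS-completeness, while fewer priorities give problems complete for \PT, \coNP, or \PiP. These are special cases of one theorem, which gives the complexity of every restriction obtained by prescribing how many objectives may use each range of priorities. The main lower bound comes from zero-sum games, where we show that a fixed Boolean combination of three parity objectives is \PS-hard. Finally, for $t\ge2$ objectives with priorities at most $d$, we solve the problem in time $t^{O(td)}$ times a polynomial. For $d\geq 2$, this is optimal under the Exponential Time Hypothesis.
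\end{abstract}

\section{Introduction}

A system is rarely expected to work against every conceivable environment. In rational verification, the environment is described by its goals, and the system only has to be correct on the executions that are reasonable in view of these goals. Bruy\`ere, Raskin, and Tamines~\cite{BRT22} formalized this idea with Pareto-optimality. The system has an objective $\Omega_0$ and announces a strategy. The environment has objectives $\Omega_1,\dots,\Omega_t$ and answers with a play that satisfies a maximal subset of them. The strategy is correct if all such answers satisfy $\Omega_0$. A design that is not yet fully determined is modeled by a nondeterministic Moore machine, and the \emph{universal Pareto-rational verification} (UPRV) problem asks whether all the strategies allowed by this machine are correct.

The deterministic and the universal problems are studied in~\cite{BRT22} for parity, Boolean B\"uchi, and LTL objectives, and five of the six cases are settled there. The remaining one is the UPRV problem for parity objectives, which is shown to be in \PS, \NP-hard, and \coNP-hard. We settle this case, and we determine how the answer depends on the number of objectives and on their priorities.

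\paragraph{Technical Contributions.}
First, we prove that the UPRV problem for parity objectives is \PS-complete, already for $t=3$. The reason is that zero-sum games with an objective $\Gamma_1\cap(\Gamma_2\cup\Gamma_3)$, for three parity objectives $\Gamma_i$, are \PS-hard (Proposition~\ref{prop:three}).

Second, we classify the restrictions of the problem (Theorem~\ref{thm:main}). A restriction, called a \emph{signature}, lists ranges of priorities and says how many objectives of the environment may use each of them. Only two features of a signature matter: the number $u$ of objectives with unbounded priorities, and the kind of objectives that may occur arbitrarily often. Table~\ref{tab:main} gives the result. Its first column contains the case of a fixed number of objectives, and its first row contains the case of a fixed range of priorities.

\begin{table}[ht]
\centering
\caption{Complexity of the UPRV problem. The row gives the number $u$ of objectives with unbounded priorities. The column gives the other objectives that may occur arbitrarily often, with their priorities. Each entry is a completeness result, except \PG, which denotes polynomial-time Turing equivalence with solving parity games.}
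\label{tab:main}
\medskip
\begin{tabular}{l|c|c|c|c|c}
Type & B\"uchi & co-B\"uchi & Streett & Rabin & mixed\\
 & none or $[0,1]$ & $[1,2]$ & $[0,2]$ & $[1,3]$ & $[0,2]$ and $[1,3]$\\ \hline
$u=0$ & \PT & \coNP & \coNP & \PiP & \PS\\
$u=1$ & \PG & \coNP & \coNP & \PS & \PS\\
$u=2$ & \BH & \PiP & \PS & \PS & \PS\\
$u\ge3$ & \PS & \PS & \PS & \PS & \PS
\end{tabular}
\end{table}

\begin{example}
Consider an environment with two arbitrary parity objectives. The problem is \BH-complete, and it remains so if we add any number of goals of the form ``event $a$ occurs infinitely often''. With additional goals of the form ``$a$ eventually stops occurring'', it is \PiP-complete. With additional goals of the form ``if $a$ occurs infinitely often then so does $b$'', it is \PS-complete.
\end{example}

Third, we make the fixed-parameter tractability result of~\cite{BRT22} tight (Theorem~\ref{thm:fpt}). With $t\ge2$ objectives and priorities in $[0,d]$, $d\ge2$, the dependence on the parameters is $t^{\Theta(td)}$ under the Exponential Time Hypothesis (ETH).

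\paragraph{Related Work.}
Pareto-optimal environments were introduced for synthesis in~\cite{BRT21}. For reachability objectives, universal verification is \PS-complete~\cite{BGR24}. From~\cite{BRT22} we reuse the description of negative instances by a play that stays in a winning region, and the idea of adding a losing sink to a zero-sum game. The \coNP-hardness for co-B\"uchi objectives also follows from a reduction given there.

Several kinds of zero-sum games are known to be \PS-hard: unions of a Streett and a Rabin objective~\cite{ALM03}, Muller games~\cite{HD05}, and lexicographically ordered parity objectives~\cite{BHR18}. In particular, the last column of Table~\ref{tab:main}, and hence \PS-hardness when $t$ is unbounded, can be derived from~\cite{ALM03} by adding a sink. These results do not bound the number of parity objectives involved. For a union (resp.\ intersection) of two parity objectives, games are \NP-complete (resp.\ \coNP-complete)~\cite{CHP07}. We are not aware of an earlier \PS{} lower bound for a fixed number of parity objectives. Our reduction repeatedly evaluates a formula, like those of~\cite{EJ99,CHP07,HD05}. Its winning condition differs from that of~\cite{HD05} in depending on a single variable, the outermost one seen infinitely often, and this is why three parity objectives suffice.

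Our upper bounds adapt three classical tools: latest appearance records~\cite{GH82}, history-deterministic Rabin automata and the related memory bounds~\cite{DJW97,CCFL24}, and the refinement of strongly connected components used for Streett automata~\cite{HT96}. General algorithms for Emerson-Lei games, see~\cite{HJP26} for recent ones, give a dependence $(td)^{O(td)}$ on our parameters. For generalized parity games, tight bounds under ETH are due to Calude et al.~\cite{CJKLS22}. The lower bound of Theorem~\ref{thm:fpt} transfers a bound of this kind to the UPRV problem. We prove it by a layered version of the reduction of Casares et al.~\cite{CPPST24}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:def} defines the problem and its signatures. Section~\ref{sec:class} proves the classification, first the membership results and then the hardness results. Section~\ref{sec:fpt} deals with the running time, and Section~\ref{sec:concl} concludes.

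\section{Definitions and the Universal Pareto-Rational Verification Problem}
\label{sec:def}

\subsection{Definitions}

\paragraph{Arenas and Strategies.}
An \emph{arena} $G=(V,V_0,V_1,E,v_0)$ is a finite directed graph without dead ends, with an initial vertex $v_0$ and a partition of $V$ into the vertices $V_0$ of Player~$0$ and $V_1$ of Player~$1$. A \emph{play} is an infinite path, which starts in $v_0$ unless stated otherwise. We write $\Occ(\rho)$ for the set of vertices of a play $\rho$, and $\Inf(\rho)$ for those that occur infinitely often. A \emph{strategy} of Player~$i$ chooses a successor after each finite path ending in $V_i$. It is \emph{memoryless} if the choice only depends on the last vertex. A play is \emph{consistent} with a strategy if it follows all its choices.

\paragraph{Objectives.}
An \emph{objective} $\Omega$ is a set of plays, and $\overline{\Omega}$ is its complement. For a priority function $c\colon V\to\N$, the objective $\Parity(c)$ contains the plays $\rho$ such that $\min c(\Inf(\rho))$ is even. The objective $\Bu(T)$ asks to visit $T\subseteq V$ infinitely often, and $\coBu(T)$ is its complement. A \emph{generalized B\"uchi} objective is a finite intersection of B\"uchi objectives. It becomes a B\"uchi objective on the product of the arena with a counter that waits for each target in turn. A \emph{Rabin} objective is a finite union of \emph{pairs} $\coBu(E_j)\cap\Bu(F_j)$. Parity objectives and their complements are Rabin objectives. Rabin objectives are closed under union, and under intersection with a co-B\"uchi objective, with polynomial size. All these objectives are prefix-independent.

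\paragraph{Ranges.}
A \emph{range} is either $\N$ or an integer interval $[a,b]$ with $0\le a<b$. Shifting all priorities by an even integer does not change an objective. For finite ranges, we therefore write $I\preceq J$ if such a shift of $I$ is included in $J$. The ranges $[0,1]$ and $[1,2]$ give the B\"uchi and co-B\"uchi objectives. The range $[1,3]$ gives the Rabin pairs, and $[0,2]$ gives their complements, the Streett pairs. Every range with at least four elements contains a shift of both $[0,2]$ and $[1,3]$.

\paragraph{Zero-Sum Games.}
A player \emph{wins} an objective from a vertex $v$ if he has a strategy all of whose consistent plays from $v$ satisfy it. We use the following facts.
\begin{itemize}
\item Games with Boolean combinations of parity objectives are determined~\cite{GTW02}.
\item Deciding whether a player wins a Rabin objective is in \NP, and if he wins then he has a memoryless winning strategy~\cite{EJ99}.
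\item Parity games with $n$ vertices and at most $\log_2 n$ priorities are solvable in polynomial time~\cite{CJKLS22}. By padding, parity games with $k$ priorities are solvable in time $2^{O(k)}n^{O(1)}$.
\item B\"uchi and co-B\"uchi games are \PT-hard, as they generalize reachability games~\cite{Imm81}.
\end{itemize}
The class \BH, also called $\mathsf{DP}$, consists of the intersections of a language in \NP{} with a language in \coNP. For the complete problems used below, see~\cite{Pap94}.

\subsection{The Problem and its Signatures}

An \emph{instance} consists of an arena $G$, a parity objective $\Omega_0=\Parity(c_0)$ for Player~$0$, and parity objectives $\Omega_i=\Parity(c_i)$, $1\le i\le t$, for Player~$1$. A play is \emph{lost} if it is not in $\Omega_0$. Its \emph{payoff} $\pay(\rho)\in\{0,1\}^t$ has a $1$ in position $i$ if and only if $\rho\in\Omega_i$. Payoffs are ordered componentwise. Given a strategy $\sigma_0$ of Player~$0$, a play consistent with $\sigma_0$ is \emph{Pareto-optimal} if no play consistent with $\sigma_0$ has a strictly larger payoff.

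\begin{problem}
The \emph{UPRV problem} asks whether, for every strategy $\sigma_0$ of Player~$0$, every Pareto-optimal play consistent with $\sigma_0$ satisfies $\Omega_0$. The instance is then \emph{positive}, and otherwise it is \emph{negative}.
\end{problem}

In the original formulation, $\sigma_0$ ranges over the strategies allowed by a nondeterministic Moore machine. As observed in~\cite{BRT22}, the two formulations are equivalent. In one direction we take the product of the arena with the machine, and in the other we use the one-state machine that allows every move. Neither translation changes the number of objectives or their ranges.

\paragraph{Signatures.}
A \emph{signature} $\Sigma$ is a finite nonempty list of entries $(I,n)$, where $I$ is a range and $n\in\{1,2,\dots\}\cup\{\infty\}$. In the problem UPRV$(\Sigma)$, each objective of Player~$1$ is assigned to an entry. An entry $(I,n)$ receives at most $n$ objectives, and their priorities lie in $I$. The objective $\Omega_0$ is not restricted. For instance, $(\N,3)$ allows three arbitrary parity objectives, and $([0,1],\infty)$ allows any number of B\"uchi objectives.

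An objective assigned to $(I,n)$ is \emph{wide} if $I=\N$, \emph{repeatable} if $I$ is finite and $n=\infty$, and \emph{auxiliary} otherwise. For a fixed signature, there are boundedly many auxiliary objectives, each with boundedly many priorities. Let $u$ be the sum of the multiplicities $n$ of the entries $(\N,n)$. We say that $\Sigma$ \emph{repeats} a finite range $I$ if it has an entry $(J,\infty)$ with $J$ finite and $I\preceq J$. Every signature has exactly one of the following \emph{types}:
\begin{itemize}
\item \emph{B\"uchi}, if it does not repeat $[1,2]$;
\item \emph{co-B\"uchi}, if it repeats $[1,2]$ but neither $[0,2]$ nor $[1,3]$;
\item \emph{Streett}, if it repeats $[0,2]$ but not $[1,3]$;
\item \emph{Rabin}, if it repeats $[1,3]$ but not $[0,2]$;
\item \emph{mixed}, if it repeats both $[0,2]$ and $[1,3]$.
\end{itemize}
For the B\"uchi type, every repeatable objective is a B\"uchi objective. For the B\"uchi, co-B\"uchi, and Streett types, it is a Streett pair. For the B\"uchi, co-B\"uchi, and Rabin types, it is a Rabin pair.

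\paragraph{Witnesses.}
The plays whose payoff is strictly larger than $p$ form the objective
\[
\Up(p)=\bigcap_{p_i=1}\Omega_i\ \cap\ \bigcup_{p_i=0}\Omega_i .
\]
Let $W_p$ be the set of vertices from which Player~$0$ wins $\overline{\Up(p)}$. Notice that $p\le q$ implies $W_p\subseteq W_q$. A \emph{witness} is a lost play $\rho$ such that $\Occ(\rho)\subseteq W_{\pay(\rho)}$. The next lemma restates the argument behind the \PS{} algorithm of~\cite{BRT22}.

\begin{lemma}\label{lem:witness}
An instance is negative if and only if it has a witness.
\end{lemma}

\begin{proof}
Let $\rho$ be a lost play with payoff $p$ that is Pareto-optimal for $\sigma_0$. After any prefix of $\rho$, no continuation consistent with $\sigma_0$ is in $\Up(p)$. By prefix-independence, every vertex of $\rho$ is in $W_p$.

Conversely, let $\rho$ be a witness with payoff $p$. Player~$0$ follows $\rho$ as long as Player~$1$ does. If Player~$1$ leaves $\rho$, he does so from a vertex of $V_1\cap W_p$, all of whose successors are in $W_p$. Player~$0$ then switches to a strategy that wins $\overline{\Up(p)}$. No consistent play is in $\Up(p)$, so the lost play $\rho$ is Pareto-optimal.
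\end{proof}

For $U\subseteq V$, we call $(p,U)$ \emph{feasible} if some lost play with payoff $p$ stays in $U$. This property is monotone in $U$. It is decidable in polynomial time, since it amounts to the nonemptiness of a Streett automaton on the graph induced by $U$~\cite{BRT22,HT96}. By Lemma~\ref{lem:witness}, an instance is negative if and only if $(p,W_p)$ is feasible for some $p$.

\section{Complexity Class of the UPRV Problem}
\label{sec:class}

\begin{theorem}\label{thm:main}
For every signature $\Sigma$, the complexity of UPRV$(\Sigma)$ is the entry of Table~\ref{tab:main} determined by $u$ and by the type of $\Sigma$. In particular:
\begin{itemize}
\item With at most $t$ parity objectives for Player~$1$, the UPRV problem is equivalent to solving parity games if $t=1$, \BH-complete if $t=2$, and \PS-complete for every $t\ge3$.
\item With arbitrarily many objectives of a fixed range $I$, it is \PT-complete if $I=[0,1]$, \coNP-complete if $I=[1,2]$ or $I=[0,2]$, \PiP-complete if $I=[1,3]$, and \PS-complete if $I$ has at least four elements.
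\end{itemize}
The lower bounds hold even if $\Omega_0$ is required to be a B\"uchi objective, or a co-B\"uchi objective.
\end{theorem}

The unrestricted problem is in \PS~\cite{BRT22}. For the other upper bounds, we first study the sets $W_p$ and then search for a witness.

\subsection{Computing the Winning Regions}

The first lemma uses latest appearance records. Few records are needed because the priorities of one objective are linearly ordered.

\begin{lemma}\label{lem:record}
Let $c_1,\dots,c_s$ be priority functions taking $d_1,\dots,d_s$ distinct values, and let $m=d_1+\dots+d_s$. A game whose objective $\Omega$ is a Boolean combination of the objectives $\Parity(c_i)$ reduces to a parity game with $2m$ priorities and at most $|V|\cdot m!/(d_1!\cdots d_s!)$ vertices. The reduction takes time polynomial in this number and in the size of the input.
\end{lemma}

\begin{proof}
The \emph{colors} are the $m$ pairs $(i,j)$ with $j\in c_i(V)$, and a vertex $v$ has color $(i,j)$ if $c_i(v)\le j$. The least $c_i$-priority seen infinitely often in a play is the least $j$ such that $(i,j)$ is seen infinitely often. Call a set $D$ of colors \emph{accepting} if $\Omega$ evaluates to true when, for each $i$, this least priority is taken to be $\min\{j\mid (i,j)\in D\}$.

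A \emph{record} is an ordering of all colors in which, for each $i$, the colors $(i,j)$ appear by decreasing $j$. There are $m!/(d_1!\cdots d_s!)$ records. Reading a vertex $v$ moves the colors of $v$ to the front and keeps their relative order. The result is again a record: if $(i,j)$ is moved, then so is every $(i,j')$ with $j'>j$. Let $h$ be the largest position of a color of $v$ before the move, and let $D$ be the set of the first $h$ colors. This set contains $(i,\max c_i(V))$ for every $i$. We give the step priority $2(m-h)$ if $D$ is accepting, and $2(m-h)+1$ otherwise.

Suppose that exactly $h^*$ colors are seen infinitely often in a play. From some point on, they occupy the first $h^*$ positions, so $h\le h^*$. Moreover $h=h^*$ infinitely often, because the color in position $h^*$ stays there until it is seen again. The least priority seen infinitely often is thus even if and only if the play is in $\Omega$. The product of the arena with the records is the required parity game.
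\end{proof}

\begin{lemma}\label{lem:register}
Fix $k$. Deciding whether a given player wins $\bigcup_{l=1}^k(R_l\cap B_l)$ from a given vertex, where each $R_l$ is a Rabin objective and each $B_l$ is a generalized B\"uchi objective, is in \NP.
\end{lemma}

\begin{proof}
After a product with $k$ counters, we may assume that $B_l=\Bu(T_l)$. Let $(E_j,F_j)_{j\in J_l}$ be the pairs of $R_l$, with disjoint index sets $J_l$. We add $k$ registers to the arena. Register $l$ is empty or holds an element of $J_l$. At a vertex $v$, three things happen in order.
\begin{enumerate}
\item For each $l$, the given player may overwrite register $l$ with some $j\in J_l$ such that $v\in F_j$.
\item For each $l$ with $v\in T_l$, the index held by register $l$, if any, is \emph{signaled}, and the register is emptied.
\item The owner of $v$ chooses a successor.
\end{enumerate}
The new objective is that, for some $j$, the set $E_j$ is visited finitely often and $j$ is signaled infinitely often. This is a Rabin game of polynomial size, so it suffices to show that it has the same winner as the original game.

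If $j\in J_l$ is signaled infinitely often, then both $F_j$ and $T_l$ are visited infinitely often. A winning strategy in the new game therefore yields one in the original game.

Conversely, the player follows a winning strategy of the original game and manages register $l$ as follows. He orders $J_l$ by the date of the last visit to $E_j$, oldest first. Sets that have not been visited come first, and ties are broken by a fixed order. At $v$, he keeps the first index among the current content of the register and those $j\in J_l$ with $v\in F_j$.

Suppose that the play is in $R_l\cap\Bu(T_l)$. From some point on, the indices $j$ such that $E_j$ is visited finitely often form an initial segment of the order, and their order no longer changes. Let $j^*$ be the first of them such that $F_{j^*}$ is visited infinitely often. It exists because the play is in $R_l$. Eventually no set $F_j$ with $j$ before $j^*$ is visited, and after one more visit to $T_l$ the register never holds such an index. From then on, each visit to $F_{j^*}$ stores $j^*$, which stays in the register until it is signaled. Hence $j^*$ is signaled infinitely often.
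\end{proof}

\begin{proposition}\label{prop:regions}
Fix a signature, and consider an instance, a payoff $p$, and a vertex $v$.
\begin{enumerate}
\item[(a)] Suppose that the type is B\"uchi, co-B\"uchi, or Streett, and that $p_i=0$ for at most one wide objective $\Omega_i$. Then deciding $v\in W_p$ is in \NP.
\item[(b)] Suppose that the type is B\"uchi, co-B\"uchi, or Rabin, and that $p_i=0$ for every wide objective $\Omega_i$. Then deciding $v\notin W_p$ is in \NP.
\item[(c)] Suppose that the type is B\"uchi and $u\le1$. Then $W_p$ is obtained by solving a parity game of polynomial size, which has boundedly many priorities if $u=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an objective \emph{simple} if it is the intersection of a co-B\"uchi and a generalized B\"uchi objective. Rabin pairs are simple, and simple objectives are closed under intersection. An auxiliary objective is a union of boundedly many Rabin pairs, and so is its complement. By distributivity, any intersection of auxiliary objectives, or of their complements, is a union of boundedly many simple objectives. Finally, the intersection of a Rabin objective with a simple objective is of the form $R_l\cap B_l$ of Lemma~\ref{lem:register}.

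(a) The objective of Player~$0$ is $\bigcup_{p_i=1}\overline{\Omega}_i\cup\bigcap_{p_i=0}\overline{\Omega}_i$. The first part is a Rabin objective. In the second part, the repeatable objectives contribute Rabin pairs, and the wide objectives contribute at most one Rabin objective. The second part is thus a union of boundedly many intersections of a Rabin objective with a simple one, and Lemma~\ref{lem:register} applies.

(b) By determinacy, $v\notin W_p$ if and only if Player~$1$ wins $\Up(p)$ from $v$. The union $\bigcup_{p_i=0}\Omega_i$ is a Rabin objective. The intersection $\bigcap_{p_i=1}\Omega_i$ only involves Rabin pairs and auxiliary objectives. Lemma~\ref{lem:register} applies again.

(c) The union of the repeatable objectives with $p_i=0$ is a B\"uchi objective. So is the intersection of those with $p_i=1$, after a product with a counter. Then $\Up(p)$ is a Boolean combination of at most one wide objective and of other objectives whose total number of priorities is bounded by a constant $\kappa$. Lemma~\ref{lem:record} gives at most $m^\kappa$ records and $2m$ priorities, where $m\le|V|+\kappa$, and $m\le\kappa$ if $u=0$.
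\end{proof}

\subsection{Membership}

\paragraph{Membership to \coNP.}
Let $u\le1$, and let the type be co-B\"uchi or Streett. Proposition~\ref{prop:regions}(a) applies to every payoff. To certify that an instance is negative, we guess a payoff $p$, a set $U$, and a certificate of $v\in W_p$ for each $v\in U$. We then check that $(p,U)$ is feasible.

\paragraph{Membership to \PiP.}
For $u=0$ and the Rabin type, Proposition~\ref{prop:regions}(b) applies to every payoff. For $u=2$ and the co-B\"uchi type, every payoff is covered by (a) or by (b). In both cases, we recognize negative instances by guessing $p$, computing $W_p$ with an \NP{} oracle, and checking that $(p,W_p)$ is feasible.

\paragraph{The B\"uchi Type.}
Let the type be B\"uchi and $u\le2$. There are exponentially many payoffs, but we show that only polynomially many need to be examined. Let $J$ consist of $0$ and the indices of the non-repeatable objectives, so that $|J|$ is bounded. A \emph{profile} is a tuple $\mu=(\mu_i)_{i\in J}$ with $\mu_i\in c_i(V)$ and $\mu_0$ odd. There are polynomially many profiles.

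A nonempty set $S\subseteq V$ has profile $\mu$ if $\min c_i(S)=\mu_i$ for all $i\in J$, and a play $\rho$ has profile $\mu$ if $\Inf(\rho)$ does. A play has a profile if and only if it is lost. We write $\pay(S)$ for the payoff determined by $\Inf(\rho)=S$. Since the repeatable objectives are B\"uchi objectives,
\begin{equation}\label{eq:mono}
\pay(S)\le\pay(S')\quad\text{whenever $S\subseteq S'$ have the same profile.}
\end{equation}

For a profile $\mu$, we run the following procedure on $X_\mu=\{v\mid c_i(v)\ge\mu_i\text{ for all }i\in J\}$.

\begin{quote}
$\textsc{Search}(X)$. For each strongly connected component $S$ of the graph induced by $X$ that contains a cycle and has profile $\mu$:
\begin{enumerate}
\item compute the set $R$ of vertices reachable from $v_0$ by a path that lies entirely in $W_{\pay(S)}$;
\item if $S\subseteq R$, stop and report success; otherwise call $\textsc{Search}(S\cap R)$.
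\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:search}
$\textsc{Search}(X_\mu)$ executes step~1 at most $|V|$ times, and it succeeds if and only if there is a witness with profile $\mu$. If each execution of step~1 uses an arbitrary superset of $W_{\pay(S)}$, then the bound still holds, and the procedure still succeeds whenever such a witness exists.
\end{lemma}

\begin{proof}
The components of $X$ are disjoint, and each recursive call is made on a proper subset of a component. By induction, $\textsc{Search}(X)$ executes step~1 at most $|X|$ times.

Suppose that $S\subseteq R$ and that the exact set $W_{\pay(S)}$ was used. Consider a play that reaches $S$ inside $W_{\pay(S)}$, and then stays in $S$ and visits all its vertices infinitely often. It is a witness with profile $\mu$.

Now let $\rho$ be a witness with profile $\mu$, and allow supersets. Consider a call with $\Inf(\rho)\subseteq X\subseteq X_\mu$, such as the first one. The set $\Inf(\rho)$ lies in a component $S$ of $X$ that contains a cycle. As $\Inf(\rho)\subseteq S\subseteq X_\mu$, this component has profile $\mu$. By~\eqref{eq:mono}, we have $\Occ(\rho)\subseteq W_{\pay(\rho)}\subseteq W_{\pay(S)}$, and so $\Occ(\rho)\subseteq R$. Either the procedure succeeds, or it makes a call on the smaller set $S\cap R$, which again contains $\Inf(\rho)$. Hence it eventually succeeds.
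\end{proof}

\paragraph{Membership to \PT{} and Reduction to Parity Games.}
For the B\"uchi type and $u\le1$, we run the procedure for all profiles. By Proposition~\ref{prop:regions}(c), this takes polynomial time with an oracle for parity games, and no oracle is needed if $u=0$.

\paragraph{Membership to \BH.}
Let the type be B\"uchi and $u=2$. Call a witness \emph{low} if it satisfies no wide objective, and \emph{high} otherwise. The payoff of a high witness is covered by Proposition~\ref{prop:regions}(a). The existence of a high witness is thus in \NP, by the same guess as in the \coNP{} case above.

The \emph{absence} of a low witness is also in \NP. We run $\textsc{Search}(X_\mu)$ for every profile $\mu$ in which $\mu_i$ is odd for all wide objectives $\Omega_i$. All payoffs $p=\pay(S)$ met in these runs are covered by Proposition~\ref{prop:regions}(b). In step~1, we guess a set $U$ together with a certificate of $v\notin W_p$ for each $v\in U$, and we use $V\setminus U$ in place of $W_p$. We accept if all certificates are valid and no run succeeds. By Lemma~\ref{lem:search}, acceptance implies that there is no low witness. If there is none, then guessing $U=V\setminus W_p$ each time leads to acceptance.

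An instance is positive if and only if it has neither a low nor a high witness. The problem is therefore in \BH.

\subsection{Hardness}

We first extend the sink construction of~\cite{BRT22} to arbitrary payoffs.

\begin{lemma}\label{lem:sink}
Given an arena $H$, parity objectives $\Omega_1,\dots,\Omega_t$ on $H$, and a payoff $p$, one can build in logarithmic space an instance, with $t$ objectives of the same ranges for Player~$1$, that is positive if and only if Player~$1$ wins $\Up(p)$ from the initial vertex of $H$.
\end{lemma}

\begin{proof}
Add a new initial vertex of Player~$1$ with two successors: the initial vertex of $H$, and a vertex $g$ whose only edge is a self-loop. On both new vertices, choose $c_i$ in the range of $\Omega_i$ so that it is even if and only if $p_i=1$. Let $\Omega_0$ be the set of plays that enter $H$, which is both a B\"uchi and a co-B\"uchi objective. The play that goes to $g$ is the only lost play. It has payoff $p$ and is consistent with every strategy of Player~$0$. The instance is thus negative if and only if Player~$0$ wins $\overline{\Up(p)}$ in $H$. We conclude by determinacy.
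\end{proof}

With $t=1$ and $p=(0)$, we have $\Up(p)=\Omega_1$. This gives the reduction from parity games when $u\ge1$. It also gives \PT-hardness for every signature, since each range can express B\"uchi or co-B\"uchi objectives. The remaining lower bounds all come from one game.

\paragraph{Intuition of the Reduction.}
The players evaluate a Boolean formula again and again. Player~$1$ tries to reach true literals and Player~$0$ false ones, but no valuation is stored in the arena. Instead, the winner is decided by the outermost variable that keeps being reached. If it is existential, Player~$1$ must eventually reach only one of its two literals. If it is universal, he must keep reaching both. A player who has a winning strategy for the quantified formula keeps a valuation in mind, and flips a variable of his opponent whenever that variable is reached.

\paragraph{The Arena.}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$, where $\varphi$ is built with $\wedge$ and $\vee$ from literals over $x_1,\dots,x_n$ and over a possibly empty set $Y$ of free variables. The arena $G_\varphi$ is the syntax tree of $\varphi$, with an additional edge from each leaf to the root, which is the initial vertex. Player~$0$ owns the $\wedge$-nodes and Player~$1$ owns the other vertices. A \emph{round} is a path from the root to a leaf. Given a valuation that satisfies $\varphi$, Player~$1$ can force a round to end in a true literal, by always moving to a true subformula. Given one that falsifies $\varphi$, Player~$0$ can likewise force it to end in a false literal.

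\paragraph{Objectives.}
We define three parity objectives $\Gamma_1,\Gamma_2,\Gamma_3$ by the following priorities, and we let $\Gamma=\Gamma_1\cap(\Gamma_2\cup\Gamma_3)$.
\begin{center}
\begin{tabular}{l|ccc}
vertex & $\Gamma_1$ & $\Gamma_2$ & $\Gamma_3$\\ \hline
leaf $x_i$ with $Q_i=\exists$ & $4i$ & $4i$ & $4i-1$\\
leaf $\neg x_i$ with $Q_i=\exists$ & $4i$ & $4i-1$ & $4i$\\
leaf $x_i$ with $Q_i=\forall$ & $4i$ & $4i+1$ & $4i+1$\\
leaf $\neg x_i$ with $Q_i=\forall$ & $4i+1$ & $4i$ & $4i+1$\\
any other vertex & $4n+4$ & $4n+4$ & $4n+4$
\end{tabular}
\end{center}
The \emph{leading variable} of a play, if there is one, is the variable $x_i$ of least index whose leaves are visited infinitely often. The play is \emph{stable} if only one of the literals $x_i,\neg x_i$ is visited infinitely often. The three least priorities seen infinitely often come from the leaves of the leading variable. The table therefore gives the following cases.
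\begin{itemize}
\item If the leading variable $x_i$ is existential, then $\Gamma_1$ holds. Moreover $\Gamma_2$ (resp.\ $\Gamma_3$) holds if and only if $\neg x_i$ (resp.\ $x_i$) is visited finitely often. So $\Gamma$ holds if and only if the play is stable.
\item If the leading variable $x_i$ is universal, then $\Gamma_3$ fails. Moreover $\Gamma_1$ (resp.\ $\Gamma_2$) holds if and only if $x_i$ (resp.\ $\neg x_i$) is visited infinitely often. So $\Gamma$ holds if and only if the play is not stable.
\item If there is no leading variable, then all three objectives hold.
\end{itemize}

\begin{lemma}\label{lem:formula}
Let $\eta$ be a valuation of $Y$.
\begin{enumerate}
\item[(i)] If $\Phi$ is true under $\eta$, then Player~$1$ has a strategy such that every consistent play satisfies $\Gamma$, and all the leaves over $Y$ that it visits are true under $\eta$.
\item[(ii)] If $\Phi$ is false under $\eta$, then Player~$0$ has a strategy such that every consistent play with a leading variable violates $\Gamma$, and all the leaves over $Y$ visited by a consistent play are false under $\eta$.
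\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are Skolem functions that give the value of each existential variable from the values of the universal variables of smaller index, in such a way that $\varphi$ is always satisfied. Player~$1$ stores a value for each universal variable, initially false. With $\eta$ and the Skolem functions, these values define a current valuation that satisfies $\varphi$. He forces each round to end in a literal that is true under the current valuation. If this is a literal of a universal variable $x_i$, he then flips the stored value of $x_i$. He makes no other change to the stored values.

Consider a consistent play. If it has no leading variable, it satisfies $\Gamma$. Otherwise, let $x_i$ be its leading variable. From some round on, no leaf of a variable $x_j$ with $j<i$ is visited, so the universal variables of index less than $i$ keep their values. If $x_i$ is existential, its value is then constant too. Only its true literal is visited, and the play is stable. If $x_i$ is universal, its value changes exactly when one of its leaves is visited. The visits thus alternate between $x_i$ and $\neg x_i$, and the play is not stable. In both cases $\Gamma$ holds.

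(ii) Dually, there are functions that give the value of each universal variable from the values of the existential variables of smaller index, in such a way that $\varphi$ is always falsified. Player~$0$ stores a value for each existential variable, forces each round to end in a literal that is false under the current valuation, and flips an existential variable whenever one of its leaves is reached. As in (i), a play whose leading variable is universal is stable, and a play whose leading variable is existential is not. In both cases $\Gamma$ fails.
\end{proof}

If $Y=\emptyset$, every play has a leading variable, so Player~$1$ wins $\Gamma$ if and only if $\Phi$ is true. This proves the following result.

\begin{proposition}\label{prop:three}
Given an arena and three parity objectives $\Gamma_1,\Gamma_2,\Gamma_3$, deciding whether Player~$1$ wins $\Gamma_1\cap(\Gamma_2\cup\Gamma_3)$ is \PS-hard.
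\end{proposition}

\paragraph{\PS-Hardness.}
We can trade one wide objective for many objectives with three priorities. For $k\in c(V)$, the objective ``$\min c(\Inf(\rho))=k$'' is a Rabin pair: give priority $1$, $2$, or $3$ to $v$ according to whether $c(v)<k$, $c(v)=k$, or $c(v)>k$. The objective $\Parity(c)$ is the union of these pairs for even $k$. It is also the intersection of their complements, which have range $[0,2]$, for odd $k$.

Hence $\Gamma_1$ is either one wide objective or an intersection of objectives of range $[0,2]$. Independently, $\Gamma_2\cup\Gamma_3$ is either a union of two wide objectives or a union of objectives of range $[1,3]$. In each of the four combinations we have $\Gamma=\Up(p)$, where $p$ is $1$ on the objectives that describe $\Gamma_1$ and $0$ on the others. By Proposition~\ref{prop:three} and Lemma~\ref{lem:sink}, UPRV$(\Sigma)$ is \PS-hard in each of these cases:
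\begin{itemize}
\item $u\ge3$;
\item $u\ge2$ and $\Sigma$ repeats $[0,2]$;
\item $u\ge1$ and $\Sigma$ repeats $[1,3]$;
\item $\Sigma$ repeats both $[0,2]$ and $[1,3]$.
\end{itemize}
They cover all the \PS{} entries of Table~\ref{tab:main}.

\paragraph{\BH-Hardness.}
Let $u\ge2$. Deciding whether $\varphi_1$ is satisfiable and $\varphi_2$ is valid is \BH-complete. Quantify all variables of $\varphi_1$ existentially. Then $\Gamma_1$ always holds, so $\Gamma=\Up(0,0)$ for the objectives $(\Gamma_2,\Gamma_3)$. Quantify all variables of $\varphi_2$ universally. Then $\Gamma_3$ never holds, so $\Gamma=\Up(1,0)$ for the objectives $(\Gamma_1,\Gamma_2)$. Lemma~\ref{lem:sink} gives two instances with $t=2$. The first is positive if and only if $\varphi_1$ is satisfiable, and the second if and only if $\varphi_2$ is valid.

Take their disjoint union, and add an initial vertex of Player~$0$ with an edge to each of the two initial vertices. A strategy of Player~$0$ picks one instance and a strategy in it, and all its consistent plays enter that instance. The new instance is thus positive if and only if both are.

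\paragraph{\PiP-Hardness and \coNP-Hardness.}
Consider a formula $\forall Y\,\Phi$ with $Y\neq\emptyset$ and $\Phi=\exists x_1\cdots\exists x_n\,\varphi$. Deciding its truth is \PiP-complete, and it is \coNP-complete when $n=0$. As $\Phi$ is existential, we have $\Gamma=\Gamma_2\cup\Gamma_3$.

A \emph{selector} is a chain of choices in which its owner visits, for each $y\in Y$ in turn, either a vertex labeled $y$ or a vertex labeled $\neg y$. The initial vertex of our instance belongs to Player~$1$ and leads to two disjoint sub-arenas:
\begin{itemize}
\item $L$ is a selector of Player~$0$, closed into a loop;
\item $H$ is the arena $G_\varphi$, with a selector of Player~$1$ inserted before each round.
\end{itemize}
The objective $\Omega_0$ is the set of plays that enter $H$. For each literal $\ell$ over $Y$, Player~$1$ has the co-B\"uchi objective $\Omega_\ell$ that asks to visit only finitely often the selector vertices and leaves labeled by the opposite of $\ell$. He also has the objectives $\Gamma_2$ and $\Gamma_3$, extended with priority $4n+4$ on the selector of $H$ and priority $1$ outside $H$. Plays in $L$ satisfy neither $\Gamma_2$ nor $\Gamma_3$. Every play crosses a selector infinitely often, so no play satisfies both $\Omega_y$ and $\Omega_{\neg y}$.

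\begin{proposition}\label{prop:pi2}
This instance is positive if and only if $\forall Y\,\Phi$ is true.
\end{proposition}

\begin{proof}
Suppose that the formula is true, and let $\rho$ be a lost play consistent with a strategy $\sigma_0$. This play enters $L$. Choose a valuation $\eta$ of $Y$ that makes true every literal $\ell$ with $\rho\in\Omega_\ell$. Let Player~$1$ enter $H$, always select the literals of $\eta$, and play the rounds as in Lemma~\ref{lem:formula}(i). Against $\sigma_0$, this produces a play that satisfies $\Omega_\ell$ for every $\ell$ true under $\eta$, and also $\Gamma_2$ or $\Gamma_3$. Its payoff is strictly larger than $\pay(\rho)$, so $\rho$ is not Pareto-optimal.

Suppose now that $\Phi$ is false under some $\eta$. Let $\sigma_0$ always select the literals of $\eta$ in $L$, and play the rounds in $H$ as in Lemma~\ref{lem:formula}(ii). The consistent play $\rho$ in $L$ is lost, and it satisfies exactly the objectives $\Omega_\ell$ with $\ell$ true under $\eta$. Let $\rho'$ be a consistent play in $H$ with $\pay(\rho')\ge\pay(\rho)$. Then $\rho'$ visits literals that are false under $\eta$ only finitely often. All the leaves over $Y$ that it visits are false, so it visits such leaves finitely often and has a leading variable. By Lemma~\ref{lem:formula}(ii), it satisfies neither $\Gamma_2$ nor $\Gamma_3$. Nor does it satisfy $\Omega_\ell$ for a false literal $\ell$, since it satisfies the objective of the opposite literal. Hence $\pay(\rho')=\pay(\rho)$, and $\rho$ is Pareto-optimal.
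\end{proof}

This proves \PiP-hardness when $u\ge2$ and $\Sigma$ repeats $[1,2]$. The proof uses $\Gamma_2$ and $\Gamma_3$ only through their union. We may therefore replace them by Rabin pairs with the same union, which proves \PiP-hardness when $\Sigma$ repeats $[1,3]$. Finally, if $n=0$, then $\Gamma_2$ and $\Gamma_3$ both equal the co-B\"uchi objective $\Omega_0$. This proves \coNP-hardness when $\Sigma$ repeats $[1,2]$.

In all our reductions, $\Omega_0$ only depends on which closed part of the arena the play enters, so it is both a B\"uchi and a co-B\"uchi objective. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The cooperative Pareto synthesis problem, studied for reachability in~\cite{BGR24}, asks for a strategy $\sigma_0$ and a Pareto-optimal play consistent with it that satisfies $\Omega_0$. It is the complement of the UPRV problem for $\overline{\Omega}_0$. For parity objectives, its complexity is thus obtained by complementing each class in Table~\ref{tab:main}.
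\end{remark}

\section{Fixed-Parameter Complexity}
\label{sec:fpt}

Theorem~\ref{thm:main} shows that, unless $\PT=\PS$, the problem is not fixed-parameter tractable in the number of objectives alone, nor in the number of priorities alone. It is so in both parameters together~\cite{BRT22}, and we now determine the dependence. We use ETH in the form that 3SAT with $N$ variables cannot be solved in time $2^{o(N)}$~\cite{IP01}.

\begin{theorem}\label{thm:fpt}
Consider instances in which Player~$1$ has $t\ge2$ objectives with priorities in $[0,d]$, $d\ge1$. The UPRV problem is solvable in time $t^{O(td)}\cdot|G|^{O(1)}$. Under ETH, it is not solvable in time $t^{o(td)}\cdot|G|^{O(1)}$, even for one fixed value of $t\ge2$, or for one fixed value of $d\ge2$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} For each of the $2^t$ payoffs $p$, we compute $W_p$ and test whether $(p,W_p)$ is feasible. In Lemma~\ref{lem:record} we have $m\le t(d+1)$, and the multinomial coefficient is at most $t^m$. The resulting parity game is solved in time $2^{O(m)}(|V|\,t^m)^{O(1)}$, which gives the bound.

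\emph{A game on linear orders.} Let $t,d\ge2$ and $e=\lfloor d/2\rfloor$. An \emph{atom} of \emph{layer} $\lambda\in[1,e]$ is an expression $a<_\lambda b$ with distinct $a,b\in[1,t]$. A formula $\psi$ built from atoms with $\wedge$ and $\vee$ is \emph{satisfiable} if it is true for some choice of linear orders $<_1,\dots,<_e$ on $[1,t]$. Take the arena $G_\psi$, but give the $\vee$-nodes to Player~$0$ and the $\wedge$-nodes to Player~$1$. At a leaf $a<_\lambda b$, set
\[
c_a=2\lambda-2,\qquad c_b=2\lambda-1,\qquad c_i=2\lambda\ \text{ for } i\notin\{a,b\}.
\]
At inner nodes, all priorities are $2e$. We claim that Player~$0$ wins $\bigcup_{i=1}^t\overline{\Omega}_i$ if and only if $\psi$ is satisfiable.

Given satisfying orders, Player~$0$ forces each round to end in a true atom. Let $\lambda$ be the least layer seen infinitely often. Among the elements that occur in the atoms of layer $\lambda$ seen infinitely often, let $b$ be the largest for $<_\lambda$. It only occurs on the right-hand side of these atoms. Hence the least $c_b$-priority seen infinitely often is $2\lambda-1$, and $\Omega_b$ fails.

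Conversely, if Player~$0$ wins this Rabin objective, he has a memoryless winning strategy. Consider the atoms reachable under this strategy. If those of some layer $\lambda$ formed a cycle, Player~$1$ could visit exactly the atoms of this cycle, in turn, forever. The least $c_i$-priority would be $2\lambda-2$ for $i$ on the cycle and $2\lambda$ otherwise, so all the $\Omega_i$ would hold. The reachable atoms of each layer are thus acyclic and extend to a linear order. These orders make every reachable leaf true and, by induction, every reachable node, including the root. This proves the claim.

\emph{Encoding Boolean variables.} Let $k=\lfloor t/2\rfloor$ and $r=\lfloor\log_2(k+1)\rfloor$. For $\lambda\in[1,e]$ and $i\in[1,k]$, let $z_{\lambda,i}$ be the least $j\in[1,k]$ such that $k+i<_\lambda j$, or $0$ if there is none. The $ek$ numbers $z_{\lambda,i}$ can take arbitrary values in $[0,k]$: order $1,\dots,k$ increasingly, and insert each $k+i$ just before the required $j$, or at the end. Each condition $z_{\lambda,i}=j$ is a conjunction of at most $k$ atoms. So each of the $r$ lowest bits of $z_{\lambda,i}$, as well as its negation, is expressed by a formula of size $O(t^2)$. These bits provide
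\[
e\,k\,r\ \ge\ \frac d3\cdot\frac t3\cdot\frac{\log_2t}{3}
\]
independent Boolean variables. Here we used $3r\ge r+2>\log_2t$.

A 3SAT formula with $N\le td\log_2(t)/27$ variables thus translates into an equisatisfiable formula $\psi$, in time polynomial in its size, $t$, and $d$. For $p=(1,\dots,1,0)$ we have $\Up(p)=\bigcap_{i=1}^t\Omega_i$. By the claim and Lemma~\ref{lem:sink}, we obtain an instance with $t$ objectives and priorities in $[0,d]$ that is negative if and only if the formula is satisfiable.

Now fix one of $t,d$, and take the least value of the other, at least $2$, such that $td\log_2t\ge27N$. Then $td\log_2t=O(N)$, and the instance has size polynomial in $N$. An algorithm running in time $t^{o(td)}|G|^{O(1)}$ would solve 3SAT in time $2^{o(N)}$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The UPRV problem for parity objectives is \PS-complete, which fills the last gap in the complexity table of~\cite{BRT22}. Three objectives suffice for hardness, and so do four priorities. Neither number can be lowered unless \PS{} collapses to the polynomial hierarchy. Below these thresholds, every signature gives a problem that is complete for \PT, \coNP, \BH, or \PiP, or equivalent to solving parity games. In the last case, a polynomial-time algorithm exists exactly when one exists for parity games, a question that we do not address.

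\begin{thebibliography}{99}
\small

\bibitem{ALM03} R.~Alur, S.~La Torre, and P.~Madhusudan. Playing games with boxes and diamonds. In \emph{CONCUR}, 2003.

\bibitem{BGR24} V.~Bruy\`ere, C.~Grandmont, and J.-F. Raskin. As soon as possible but rationally. In \emph{CONCUR}, 2024. arXiv:2403.00399.

\bibitem{BHR18} V.~Bruy\`ere, Q.~Hautem, and J.-F. Raskin. Parameterized complexity of games with monotonically ordered $\omega$-regular objectives. In \emph{CONCUR}, 2018. arXiv:1707.05968.

\bibitem{BRT21} V.~Bruy\`ere, J.-F. Raskin, and C.~Tamines. Stackelberg-Pareto synthesis. In \emph{CONCUR}, 2021. arXiv:2102.08925.

\bibitem{BRT22} V.~Bruy\`ere, J.-F. Raskin, and C.~Tamines. Pareto-rational verification. In \emph{CONCUR}, LIPIcs 243, 33:1--33:20, 2022. arXiv:2202.13485.

\bibitem{CJKLS22} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games in quasi-polynomial time. \emph{SIAM J. Comput.}, 51(2), 2022.

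\bibitem{CCFL24} A.~Casares, T.~Colcombet, N.~Fijalkow, and K.~Lehtinen. From Muller to parity and Rabin automata: Optimal transformations preserving (history) determinism. \emph{TheoretiCS}, 3, 2024.

\bibitem{CPPST24} A.~Casares, Ma.~Pilipczuk, Mi.~Pilipczuk, U.~S. Souza, and K.~S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. In \emph{SOSA}, 2024. arXiv:2310.20433.

\bibitem{CHP07} K.~Chatterjee, T.~A. Henzinger, and N.~Piterman. Generalized parity games. In \emph{FoSSaCS}, 2007.

\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.

\bibitem{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.}, 29(1), 1999.

\bibitem{GTW02} E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.

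\bibitem{GH82} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.

\bibitem{HJP26} D.~Hausmann, M.~Jurdzi\'nski, and N.~Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.

\bibitem{HT96} M.~R. Henzinger and J.~A. Telle. Faster algorithms for the nonemptiness of Streett automata and for communication protocol pruning. In \emph{SWAT}, 1996.

\bibitem{HD05} P.~Hunter and A.~Dawar. Complexity bounds for regular games. In \emph{MFCS}, 2005.

\bibitem{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{J. Comput. Syst. Sci.}, 22(3), 1981.

\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem{Pap94} C.~H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\end{thebibliography}

\end{document}
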